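\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\Delta_{\delta}}
\newcommand{\osig}{\overline{\sigma}}
\newcommand{\hsig}{\hat{\sigma}_{\delta,\epsilon}}

\title{A Short Proof of Consistency for the Diffusion Estimator of
Multiscale Fractional Ornstein--Uhlenbeck Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kinetic fractional Brownian motion with scale separation $\epsilon$ homogenizes to a multiple of a fractional Brownian motion of Hurst index $H$. Alonso-Martin, Boedihardjo and Papavasiliou proved that the maximum likelihood estimator of the limiting diffusion coefficient, applied to multiscale data sampled with step $\epsilon^\alpha$, is consistent in $L^2$ when $0<\alpha<\min\{1,H/(1-H)\}$. We give a proof of about one page, which is the same for every $H\in(0,1)$. It rests on summation by parts, Parseval's identity and the triangle inequality, and needs no bound on the spectral norm of the inverse covariance matrix. It also gives consistency on the whole range $0<\alpha<1$. The same lemma shows that the estimator tends to zero for every $\alpha>1$, so the critical exponent is $1$ for all $H$.
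\end{abstract}

\noindent\textbf{Keywords:} multiscale fractional Ornstein--Uhlenbeck process; subsampling; fractional Gaussian noise; summation by parts.

\noindent\textbf{MSC2020:} 62F12; 62M09; 60G22.

\section{Introduction}

A homogenized model describes a slow/fast system only over times that are long compared with the fast time scale $\epsilon$. An estimator designed for such a model can therefore fail when it is applied to closely spaced observations of the original system. The usual remedy is to subsample, keeping one observation every $\delta=\epsilon^\alpha$ units of time, and one then needs to know which exponents $\alpha$ are admissible.

For systems driven by Brownian motion, Pavliotis and Stuart \cite{PS} obtained consistency for $0<\alpha<1$. Drift estimation in more general models is treated in \cite{PPS}, and optimal exponents for Ornstein--Uhlenbeck systems are found in \cite{ZP}. For fractional noise, Alonso-Martin, Boedihardjo and Papavasiliou \cite{ABP} considered kinetic fractional Brownian motion, whose homogenization limit is $\osig B^H$ \cite{GL}. Their main theorem \cite[Theorem 3.2]{ABP} states that the maximum likelihood estimator (MLE) of $\osig^2$, evaluated on multiscale data, is consistent in $L^2$ for $0<\alpha<\min\{1,H/(1-H)\}$. They also showed that its mean tends to zero for $\alpha>\max\{1,2(1-H)\}$. For $H<1/2$ these ranges leave a gap, and their simulations pointed to $\alpha=1$ as the true threshold. The later work \cite{A} covers nonlinear functionals of the fast process, but for quadratic variation estimators, in which no matrix is inverted.

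Most of the proof in \cite{ABP} is spent bounding the spectral norm $\|P^{-1}\|_2$, where $P$ is the covariance matrix of the sampled increments of $B^H$. For $H>1/2$ this uses fractional integrals, Marchaud derivatives and a supplement of estimates on triple sums. For $H<1/2$ it uses a description of the domain of the Wiener integral and a fractional Sobolev inequality. The survey \cite{ABP2} follows the same route. This step can be shortened by Toeplitz methods, since Schmidt-Hieber \cite[Appendix A]{SH} bounds the smallest eigenvalue of such matrices through the spectral density. However, $\|P^{-1}\|_2$ changes regime at $H=1/2$ and is too large below that value, however it is estimated.

In this note we avoid $\|P^{-1}\|_2$ altogether. The homogenization error in the data is the vector of \emph{increments} of a small process. Summation by parts moves these increments onto the test vector, and the inequality that remains follows by restricting one Fourier integral to one period. The square root of the estimator is a norm of the data, so the triangle inequality finishes the proof. The complete proof of the main theorem consists of the two elementary facts \eqref{eq:Ybound} and \eqref{eq:error}, Section~\ref{sec:lemma} and Section~\ref{sec:main}. Sections~\ref{sec:bias} and~\ref{sec:rate} contain complements that it does not use.

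The individual ingredients have precedents. The error identity \eqref{eq:error} and the $\chi^2$ computation are used in \cite{ABP}, and we rederive both. The Fourier representation of $|t|^{2H}$ is classical \cite{vNS}. Its use to bound quadratic forms from below on vectors of zero sum is standard for distance matrices, see Ball \cite{Ball} and Baxter \cite{Bax}, and we claim no novelty for inequality \eqref{eq:lower} below. Related comparisons of Toeplitz matrices through their symbols appear in \cite{CGLL}. Berzin and Le\'on \cite{BL} apply the triangle inequality in a similar way to scale estimators built from $L^k$ norms. Our contribution is to notice that \eqref{eq:lower} matches the structure of the homogenization error, which gives both the short proof and the critical exponent.

\section{Preliminaries}

Fix $H\in(0,1)$ and real constants $\sigma_1,\sigma_2$, and set $\osig=\sigma_1\sigma_2$. We write $|\cdot|$ for the Euclidean norm, and $\lesssim$ for an inequality up to a constant that depends only on $H,\sigma_1,\sigma_2$.

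\begin{definition}
A two-sided \textbf{fractional Brownian motion} $(B^H_t)_{t\in\R}$ is a centred Gaussian process with continuous paths such that
\begin{equation}\label{eq:cov}
\E[B^H_tB^H_s]=\tfrac12\left(|t|^{2H}+|s|^{2H}-|t-s|^{2H}\right).
\end{equation}
In particular its increments are stationary, and $B^H_t-B^H_s$ has variance $|t-s|^{2H}$.
\end{definition}

\begin{definition}
For $\epsilon>0$, \textbf{kinetic fractional Brownian motion} is the slow component $X^\epsilon$ of
\begin{equation}\label{eq:system}
dX^\epsilon_t=\sigma_1\epsilon^{H-1}Y^\epsilon_t\,dt,\qquad
dY^\epsilon_t=-\epsilon^{-1}Y^\epsilon_t\,dt+\sigma_2\epsilon^{-H}\,dB^H_t,
\end{equation}
where $X^\epsilon_0=x_0$ and $Y^\epsilon$ is the stationary \textbf{fractional Ornstein--Uhlenbeck process}
\begin{equation}\label{eq:Y}
Y^\epsilon_t=\sigma_2\epsilon^{-H}\int_{-\infty}^te^{-(t-s)/\epsilon}\,dB^H_s
=\sigma_2\epsilon^{-H}\int_0^\infty e^{-r}\left(B^H_t-B^H_{t-\epsilon r}\right)dr.
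\end{equation}
\end{definition}

The second equality in \eqref{eq:Y} is integration by parts. By Minkowski's inequality, it gives
\begin{equation}\label{eq:Ybound}
\|Y^\epsilon_t\|_{L^4}\le 3^{1/4}|\sigma_2|\int_0^\infty e^{-r}r^H\,dr\lesssim 1
\qquad\text{for all $t$ and $\epsilon$.}
\end{equation}
For a path $Z$, a step $\delta>0$ and an integer $N\ge1$, let $\D Z=(Z_{k\delta}-Z_{(k-1)\delta})_{k=1}^N$. Adding $\sigma_1\epsilon^H$ times the second equation of \eqref{eq:system} to the first cancels the drift, so
\begin{equation}\label{eq:error}
\D X^\epsilon=\osig\,\D B^H-\sigma_1\epsilon^H\D Y^\epsilon.
\end{equation}

\subsection{The estimator for $\osig$}

Let $P$ be the covariance matrix of $\D B^H$. It is invertible, as Lemma~\ref{lem:key} will show. In the limiting model the vector of increments has law $\mathcal N(0,\osig^2P)$. The MLE of $\osig^2$ in that model, evaluated on the multiscale data, is
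\begin{equation}\label{eq:est}
\hsig^2=\frac1N(\D X^\epsilon)^\top P^{-1}\D X^\epsilon.
\end{equation}
In the limit statements the time horizon $T>0$ is fixed and $N=\lfloor T/\delta\rfloor$. This includes the convention $T=N\delta$ of \cite{ABP}. The inequalities hold for every $N\ge1$.

\section{Main results}

We state the results on either side of $\alpha=1$, followed by the lemma on which both rest.

\subsection{Asymptotic bias under fine sampling}

Sampling below the fast time scale makes the estimator collapse.

\begin{theorem}\label{thm:bias}
Let $0<H<1$. For $0<\delta\le\epsilon$,
\begin{equation}\label{eq:bias}
\E[\hsig^2]\lesssim(\delta/\epsilon)^{2(1-H)/3}.
\end{equation}
In particular, if $\delta=\epsilon^\alpha$ with $\alpha>1$, then $\E[\hsig^2]\to0$ as $\epsilon\to0^+$. Moreover, if $\epsilon$ is fixed and $\delta=T/N$, then $\hsig^2\to0$ almost surely as $N\to\infty$.
\end{theorem}

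This contains \cite[Theorem 3.1]{ABP}, where $\alpha>\max\{1,2(1-H)\}$ is required.

\subsection{Consistency under subsampling}

The next statement is the main theorem.

\begin{theorem}\label{thm:main}
Let $0<H<1$. For $0<\epsilon\le\delta$,
\begin{equation}\label{eq:main}
\left\|\hsig^2-\osig^2\right\|_{L^2}\lesssim(\epsilon/\delta)^H+N^{-1/2}.
\end{equation}
In particular, if $\delta=\epsilon^\alpha$ with $0<\alpha<1$, then
\[
\hsig^2\xrightarrow{\ \epsilon\to0^+\ }\osig^2\quad\text{in }L^2.
\]
\end{theorem}

This contains \cite[Theorem 3.2]{ABP} and removes its restriction $\alpha<H/(1-H)$. Together, the two theorems identify $1$ as the critical exponent for every $H$. We make no claim about $\alpha=1$ itself.

\subsection{Auxiliary tool: a bound for $P^{-1}$ on increments}

\begin{lemma}\label{lem:key}
There is a constant $C_H$, depending only on $H$, such that for all $N\ge1$, $\delta>0$ and $u\in\R^N$, with the convention $u_0=u_{N+1}=0$,
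\begin{equation}\label{eq:lower}
\sum_{k=0}^N(u_k-u_{k+1})^2\le C_H\,\delta^{-2H}\,u^\top Pu.
\end{equation}
Consequently $P$ is invertible, and every path $Z$ satisfies
\begin{equation}\label{eq:key}
(\D Z)^\top P^{-1}\D Z\le C_H\,\delta^{-2H}\sum_{k=0}^NZ_{k\delta}^2.
\end{equation}
\end{lemma}

The right-hand side of \eqref{eq:key} involves the values of $Z$, whereas a spectral norm bound would involve its increments. This is what allows the factor $\delta^{-2H}$ for all $H$. Indeed, when $N\delta=1$ the vector $u=(1,\dots,1)$ has $u^\top Pu=1$. Hence $\|P^{-1}\|_2\ge\delta^{-1}$, which is much larger than $\delta^{-2H}$ if $H<1/2$.

\section{Proof of Lemma \ref{lem:key}}\label{sec:lemma}

\begin{proof}
Put $a_k=u_k-u_{k+1}$ for $0\le k\le N$. Then $\sum_ka_k=0$, and summation by parts gives
\begin{equation}\label{eq:parts}
u^\top\D Z=\sum_{k=0}^Na_kZ_{k\delta}
\end{equation}
for every path $Z$. Take $Z=B^H$ and compute the variance from \eqref{eq:cov}. The terms $|t|^{2H}$ and $|s|^{2H}$ drop out because $\sum_ka_k=0$, leaving
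\[
u^\top Pu=-\frac{\delta^{2H}}2\sum_{j,k=0}^Na_ja_k|j-k|^{2H}.
\]
The constant $\kappa=\int_0^\infty(1-\cos\xi)\,\xi^{-1-2H}d\xi$ is positive, and it is finite since $0<H<1$. By scaling, $|t|^{2H}=\kappa^{-1}\int_0^\infty(1-\cos t\xi)\,\xi^{-1-2H}d\xi$. We substitute this, use $\sum_ka_k=0$ again, restrict the integral to $[0,2\pi]$ and apply Parseval's identity:
\[
\frac{2\kappa\,u^\top Pu}{\delta^{2H}}
=\int_0^\infty\Big|\sum_{k=0}^Na_ke^{ik\xi}\Big|^2\frac{d\xi}{\xi^{1+2H}}
\ge\int_0^{2\pi}\Big|\sum_{k=0}^Na_ke^{ik\xi}\Big|^2\frac{d\xi}{(2\pi)^{1+2H}}
=\frac1{(2\pi)^{2H}}\sum_{k=0}^Na_k^2.
\]
This is \eqref{eq:lower} with $C_H=2\kappa(2\pi)^{2H}$. Since $a=0$ forces $u=0$, the matrix $P$ is positive definite.

Now choose $u=P^{-1}\D Z$. The left-hand side of \eqref{eq:key} is then $q=u^\top\D Z=u^\top Pu$. By \eqref{eq:parts}, the Cauchy--Schwarz inequality and \eqref{eq:lower},
\[
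q^2\le\Big(\sum_{k=0}^Na_k^2\Big)\Big(\sum_{k=0}^NZ_{k\delta}^2\Big)
\le C_H\,\delta^{-2H}\,q\sum_{k=0}^NZ_{k\delta}^2,
\]
which gives \eqref{eq:key}.
\end{proof}

\section{Proof of Theorem \ref{thm:bias}}\label{sec:bias}

A reader interested only in the main theorem can go directly to Section~\ref{sec:main}.

\begin{proof}
We need two bounds on the data. First, \eqref{eq:Y} and \eqref{eq:error} give
\begin{equation}\label{eq:average}
\D X^\epsilon=\osig\int_0^\infty e^{-r}\,\D B^H_{\cdot-\epsilon r}\,dr.
\end{equation}
Each vector $\D B^H_{\cdot-\epsilon r}$ has covariance $P$, so Minkowski's inequality yields
\begin{equation}\label{eq:dominated}
\E\big[(u^\top\D X^\epsilon)^2\big]\le\osig^2\,u^\top Pu\qquad\text{for all }u\in\R^N.
\end{equation}
Second, the equation for $X^\epsilon$ in \eqref{eq:system} and the bound \eqref{eq:Ybound} give
\begin{equation}\label{eq:smooth}
\E\big[|\D X^\epsilon|^2\big]\lesssim N\delta^2\epsilon^{2H-2}.
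\end{equation}
We use \eqref{eq:smooth} on a large subspace and \eqref{eq:dominated} in the few remaining directions.

Fix an integer $m\ge1$ and let $V=\{u\in\R^N:u_k=0\text{ whenever $m$ divides $k$}\}$. Its dimension $d$ satisfies $N-d\le N/m$. For $u\in V$, telescoping from the last multiple of $m$ gives $u_k^2\le m\sum_{j=\max\{0,k-m\}}^{k-1}(u_j-u_{j+1})^2$. Summing over $k$ and using \eqref{eq:lower}, we obtain
\[
|u|^2\le C_H\,m^2\delta^{-2H}\,u^\top Pu\qquad\text{for }u\in V.
\]
Choose a basis $w_1,\dots,w_N$ of $\R^N$, orthonormal for the inner product $u^\top Pv$, whose first $d$ vectors span $V$. Then $P^{-1}=\sum_jw_jw_j^\top$, so
\begin{equation}\label{eq:squares}
\hsig^2=\frac1N\sum_{j=1}^N(w_j^\top\D X^\epsilon)^2.
\end{equation}
The first $d$ terms satisfy
\[
\sum_{j=1}^d(w_j^\top\D X^\epsilon)^2
=\max_{u\in V,\ u^\top Pu\le1}(u^\top\D X^\epsilon)^2
\le C_H\,m^2\delta^{-2H}|\D X^\epsilon|^2,
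\]
and each of the others has mean at most $\osig^2$ by \eqref{eq:dominated}. With \eqref{eq:smooth} this shows that
\[
\E[\hsig^2]\lesssim m^2(\delta/\epsilon)^{2-2H}+m^{-1}.
\]
Taking $m=\lceil(\epsilon/\delta)^{2(1-H)/3}\rceil$ proves \eqref{eq:bias}.

Finally, each term in \eqref{eq:squares} is the square of a centred Gaussian variable. Minkowski's inequality therefore gives $\|\hsig^2\|_{L^p}\le c_p\,\E[\hsig^2]$ for $p\ge1$, with $c_p$ depending only on $p$. Fix $\epsilon$ and take $p>3/(2-2H)$. By \eqref{eq:bias}, the series $\sum_N(\hat\sigma^2_{T/N,\epsilon})^p$ has finite expectation, so its terms tend to zero almost surely.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\begin{proof}
Consider the norm $|v|_*=(v^\top P^{-1}v/N)^{1/2}$ on $\R^N$, so that $\hsig=|\D X^\epsilon|_*$, and put
\[
S=|\osig\,\D B^H|_*,\qquad R=|\sigma_1\epsilon^H\D Y^\epsilon|_*.
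\]
By \eqref{eq:error} and the triangle inequality, $|\hsig-S|\le R$. Hence $|\hsig^2-S^2|\le R(2S+R)$.

Since $P^{-1/2}\D B^H$ is a standard Gaussian vector, $S^2$ has the law of $\osig^2\chi^2_N/N$. Thus
\[
\|S^2-\osig^2\|_{L^2}=\osig^2\sqrt{2/N}\qquad\text{and}\qquad\|S\|_{L^4}\lesssim1.
\]
Applying \eqref{eq:key} to $Z=Y^\epsilon$, and then Minkowski's inequality and \eqref{eq:Ybound}, we get
\begin{equation}\label{eq:R}
\|R\|_{L^4}^2=\|R^2\|_{L^2}
\le C_H\,\sigma_1^2\,(\epsilon/\delta)^{2H}\,\frac1N\sum_{k=0}^N\|Y^\epsilon_{k\delta}\|_{L^4}^2
\lesssim(\epsilon/\delta)^{2H}.
\end{equation}
The Cauchy--Schwarz inequality now gives, for $\epsilon\le\delta$,
\[
\|\hsig^2-\osig^2\|_{L^2}
\le\|R\|_{L^4}\big(2\|S\|_{L^4}+\|R\|_{L^4}\big)+\|S^2-\osig^2\|_{L^2}
\lesssim(\epsilon/\delta)^H+N^{-1/2}.
\]
If $\delta=\epsilon^\alpha$ with $0<\alpha<1$, then $\epsilon/\delta\to0$ and $N\to\infty$ as $\epsilon\to0^+$, so both terms tend to zero.
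\end{proof}

\section{Some considerations on the choice of the sampling step}\label{sec:rate}

A larger step reduces the homogenization error but leaves fewer observations. To choose $\delta$ it helps to separate bias from variance, which also improves the exponent $H$ in \eqref{eq:main} to $2H$.

\begin{proposition}
For all $0<H<1$, $N\ge1$ and $\delta,\epsilon>0$,
\[
0\le\osig^2-\E[\hsig^2]\lesssim(\epsilon/\delta)^{2H},
\qquad
\operatorname{Var}(\hsig^2)\le2\osig^4/N.
\]
\end{proposition}

\begin{proof}
Fix $u\in\R^N$ and let $G_t=u^\top\D X^\epsilon_{\cdot+t}$ for $t\ge0$. Formula \eqref{eq:average} also holds on the grid shifted by $t$, so $\E[G_t^2]$ does not depend on $t$. Since $Y^\epsilon$ is continuous in $L^2$, the process $G$ has the right derivative $\sigma_1\epsilon^{H-1}u^\top\D Y^\epsilon$ in $L^2$ at $t=0$. Differentiating $\E[G_t^2]$ shows that $u^\top\D X^\epsilon$ and $\sigma_1\epsilon^Hu^\top\D Y^\epsilon$ are uncorrelated. By \eqref{eq:error} their sum is $\osig\,u^\top\D B^H$. Adding the variances over the basis $u=w_1,\dots,w_N$ of \eqref{eq:squares}, we find
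\[
\osig^2=\E[S^2]=\E[\hsig^2]+\E[R^2],
\]
and \eqref{eq:R} gives the first claim.

By \eqref{eq:dominated}, the covariance matrix of the centred Gaussian vector $P^{-1/2}\D X^\epsilon$ has eigenvalues $\lambda_j\in[0,\osig^2]$. Hence $\operatorname{Var}(\hsig^2)=2N^{-2}\sum_j\lambda_j^2\le2\osig^4/N$.
\end{proof}

On a fixed time horizon, the $L^2$ error is therefore at most of order $(\epsilon/\delta)^{2H}+\delta^{1/2}$. These two terms balance at $\alpha=4H/(4H+1)$. For $H=1/2$ this is the exponent $2/3$ found in \cite{ZP}.

\end{document}
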